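\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Prob}{\bm{P}}
\newcommand{\E}{\bm{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\pto}{\stackrel{p}{\rightarrow}}

\begin{document}

\title{\textbf{An Integral Test for the Consistency of an\\ Adaptive Randomly Reinforced Urn}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an adaptive randomly reinforced urn (ARRU), each of two colors is reinforced only while the proportion $Z_n$ of red balls lies on the proper side of a random threshold. Aletti, Ghiglietti and Vidyashankar proved that $Z_n$ is weakly consistent when the reinforcements are bounded and have different means, the thresholds converge in probability, and they leave a compact subinterval of $(0,1)$ with exponentially small probability. We determine how much of this is needed. First, we show that convergence in probability of the thresholds is not enough by itself. Second, assuming only that the reinforcements have finite means, we give an integral test that decides exactly which monotone tail bounds on the thresholds imply weak consistency. In particular, the exponential rate can be replaced by $o(1/\log\log n)$, but not by $O(1/\log\log n)$. Third, we obtain the corresponding sharp tests for strong consistency and for equal means. All of these results come from one pathwise drift inequality.
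\end{abstract}

\noindent{\bf Keywords}: generalized P\'olya urn, random thresholds, weak and strong consistency, integral test, Lyapunov function.

\noindent{\bf MSC Subject Classification}: 60F05, 60F15, 62L20.

\section{Introduction}

Urns in which each color reinforces only itself are used to allocate treatments in response-adaptive clinical trials. In the randomly reinforced urn (RRU) of Muliere \textit{et al.} (see~\cite{MPS}), a red draw adds a random number of red balls with mean $m_1$, and a white draw adds a random number of white balls with mean $m_2$. When $m_1\neq m_2$, the proportion $Z_n$ of red balls tends to $0$ or $1$.

To reach an interior target, Aletti \textit{et al.} (see~\cite{AGP}) fixed thresholds $0<\rho_2\leq\rho_1<1$. They suppressed the red reinforcement while $Z_n>\rho_1$ and the white one while $Z_n<\rho_2$. In practice the targets depend on unknown parameters, so Ghiglietti \textit{et al.} (see~\cite{GVR}) replaced them by adapted estimates $\hr_{2,n}\leq\hr_{1,n}$. The resulting model is the adaptive randomly reinforced urn (ARRU). For $m_1>m_2$, they showed that $\hr_{1,n}\to\rho_1$ a.s.\ implies $Z_n\to\rho_1$ a.s.

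Thresholds that converge only in probability were studied by Aletti, Ghiglietti and Vidyashankar (see~\cite{AGV}). Their Theorem~2.1 assumes that the reinforcements take values in an interval $[a,b]\subset(0,\infty)$, that $\hr_{j,n}\pto\rho_j\in(0,1)$ for $j=1,2$, and that
\begin{equation}\label{eq:old}
\Prob\left(\rho_{\min}\leq\hr_{2,n}\leq\hr_{1,n}\leq\rho_{\max}\right)\ \geq\ 1-e^{-c_\rho n}
\end{equation}
for large $n$, where $0<\rho_{\min}\leq\rho_{\max}<1$ and $c_\rho>0$. It concludes that $Z_n\pto\rho_1$ if $m_1>m_2$, and that $Z_n\pto\rho_2$ if $m_1<m_2$. To our knowledge, this is the strongest weak consistency result available for the model.

Related work does not cover this situation. The barriers of Berti \textit{et al.} (see~\cite{BCPR}) are random but constant in time, and their two reinforcements coincide. Gangopadhyay and Maulik (see~\cite{GM}) obtain convergence in probability under a first moment assumption, but they need an irreducible limiting mean matrix, whereas here the matrix is diagonal.

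One would like to delete~\eqref{eq:old} altogether. We prove that this is impossible, and we find the exact condition that replaces it. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the worst limiting probability of inconsistency is comparable to an explicit integral of the tails of the thresholds. The reinforcements need only have finite means, and when $m_1>m_2$ the lower threshold is unrestricted. We then describe what remains true with no tail condition (Theorem~\ref{thm:free}). Finally, we give sharp tests for strong consistency (Theorem~\ref{thm:strong}) and for equal means (Theorem~\ref{thm:equal}). The targets lie in $(0,1)$ throughout, as in Theorem~2.1 of~\cite{AGV}.

Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:prelim} establishes the drift inequality. Sections~\ref{sec:weak}, \ref{sec:strong} and~\ref{sec:equal} contain the proofs for weak consistency, strong consistency and equal means, respectively.

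\section{Model assumptions, notation and main results}\label{sec:model}

Let $\{\F_n;n\geq0\}$ be a filtration. Let $\{(U_n,D_{1,n},D_{2,n});n\geq1\}$ be i.i.d.\ vectors, the $n$-th being $\F_n$-measurable and independent of $\F_{n-1}$. The variable $U_n$ is uniform on $(0,1)$ and independent of $(D_{1,n},D_{2,n})$. The reinforcements satisfy
\[
D_{j,n}\geq0,\qquad 0<m_j:=\E[D_{j,n}]<\infty,\qquad j=1,2.
\]
The thresholds are $\F_n$-measurable variables with $0\leq\hr_{2,n}\leq\hr_{1,n}\leq1$. As in~\cite{AGV}, they may use auxiliary randomness.

The urn starts with $Y_{1,0}>0$ red and $Y_{2,0}>0$ white balls, both deterministic. Put $Y_n=Y_{1,n}+Y_{2,n}$, $Z_n=Y_{1,n}/Y_n$ and
\[
X_{n+1}=\ind_{\{U_{n+1}\leq Z_n\}},\qquad W_{1,n}=\ind_{\{Z_n\leq\hr_{1,n}\}},\qquad W_{2,n}=\ind_{\{Z_n\geq\hr_{2,n}\}}.
\]
Note that $W_{1,n}+W_{2,n}\geq1$. The composition evolves by
\begin{align*}
Y_{1,n+1}&=Y_{1,n}+X_{n+1}W_{1,n}D_{1,n+1},\\
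Y_{2,n+1}&=Y_{2,n}+(1-X_{n+1})W_{2,n}D_{2,n+1}.
\end{align*}
The number of red draws is $N_{1,n}=\sum_{i\leq n}X_i$. Since the colors can be exchanged, \emph{we assume $m_1\geq m_2$ from now on}.

Fix $\rho_1\in(0,1)$. Let $\lambda(z)=\log\frac{z}{1-z}$, with $\lambda(0)=-\infty$ and $\lambda(1)=\infty$, and put $\theta=\lambda(\rho_1)$. We measure the error of the thresholds on this scale:
\begin{equation}\label{def:d}
d_n\ :=\ \begin{cases}
|\lambda(\hr_{1,n})-\theta| & \text{if } m_1>m_2,\\
\max_{j=1,2}|\lambda(\hr_{j,n})-\theta| & \text{if } m_1=m_2.
\end{cases}
\end{equation}
If $m_1>m_2$, then $d_n\pto0$ means exactly that $\hr_{1,n}\pto\rho_1$. If $m_1=m_2$, it means that both thresholds tend to $\rho_1$. Equal means with two distinct targets are treated in Subsection~\ref{sub:equal}.

\subsection{Weak consistency of the urn composition}

An \emph{envelope} is a family $g=\{g_n(x);n\geq1,x>0\}$ of numbers in $[0,1]$ that is non-increasing in $n$ and in $x$, with $g_n(x)\to0$ as $n\to\infty$ for every $x>0$. The thresholds are \emph{dominated} by $g$ if
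\[
\Prob(d_n>x)\ \leq\ g_n(x)\qquad\text{for all } n\geq1,\ x>0.
\]
They are dominated by some envelope if and only if $d_n\pto0$, and the smallest such envelope is $G_n(x)=\sup_{i\geq n}\Prob(d_i>x)$. Define
\begin{equation}\label{def:I}
\I(g)\ :=\ \limsup_{n\to\infty}\int_0^{\log n}\frac{g_n(x)}{1+x}\,dx\ \in\ [0,\infty].
\end{equation}
In the next two theorems, $K$ is a finite constant that depends only on $m_1$, $m_2$ and $\rho_1$.

\begin{thm}\label{thm:upper}
If the thresholds are dominated by an envelope $g$, then for every $\epsilon>0$
\[
\limsup_{n\to\infty}\Prob(|Z_n-\rho_1|>\epsilon)\ \leq\ K\,\I(g).
\]
In particular, if $\I(g)=0$, then $Z_n\pto\rho_1$ and $N_{1,n}/n\pto\rho_1$.
\end{thm}

The converse needs only thresholds of a simple kind. Fix any $\rho_2\in[0,\rho_1]$. Given finite variables $d_n\geq0$ that are independent of the whole sequence $\{(U_i,D_{1,i},D_{2,i})\}$, set
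\begin{equation}\label{def:external}
\lambda(\hr_{1,n})=\theta+d_n,\qquad
\hr_{2,n}=\begin{cases}\rho_2&\text{if } m_1>m_2,\\ \hr_{1,n}&\text{if } m_1=m_2.\end{cases}
\end{equation}
This agrees with~\eqref{def:d}.

\begin{thm}\label{thm:lower}
Fix the reinforcement laws, the initial composition, and an envelope $g$ with $\I(g)>0$. There are thresholds of the form~\eqref{def:external}, dominated by $g$ and with $d_n\leq K\log n$, for which the following holds. For some deterministic times $n_k\uparrow\infty$ and some events $E_k$,
\[
\liminf_{k\to\infty}\Prob(E_k)\ \geq\ \min\{1,\I(g)/K\},
\]
and, almost surely,
\[
(1-Z_{n_k})\ind_{E_k}\to0,\qquad (1-N_{1,n_k}/n_k)\ind_{E_k}\to0.
\]
\end{thm}

Hence \emph{domination by $g$ guarantees weak consistency if and only if $\I(g)=0$}. Taking $g_n(x)=(\log\log(n+16))^{-1/2}$ gives thresholds that converge in probability to their targets while $Z_{n_k}\pto1$. So Theorem~2.1 of~\cite{AGV} becomes false if~\eqref{eq:old} is simply removed. On the other hand, very little of~\eqref{eq:old} is needed.

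\begin{cor}\label{cor:rate}
Let $m_1>m_2$ and $\hr_{1,n}\pto\rho_1$. Then $Z_n\pto\rho_1$ under either of the following conditions:
\begin{itemize}
\item[(a)] for some $0<\rho_{\min}\leq\rho_{\max}<1$,
\[
\Prob(\hr_{1,n}\notin[\rho_{\min},\rho_{\max}])=o(1/\log\log n);
\]
\item[(b)] for some $p>1$,
\[
\sup_n\E\Big[\Big(\log\log\frac{1}{\hr_{1,n}(1-\hr_{1,n})}\Big)^p\Big]<\infty.
\]
\end{itemize}
The statement fails with $O$ in place of $o$ in (a), and with $p=1$ in (b). It fails even if $\hr_{2,n}$ is a prescribed constant in $[0,\rho_1]$.
\end{cor}

The next result needs no tail condition. Its first part is an exact criterion for an individual threshold sequence.

\begin{thm}\label{thm:free}
Assume only that $d_n\pto0$. Then:
\begin{itemize}
\item[(a)] $Z_n\pto\rho_1$ if and only if $\{\lambda(Z_n);n\geq1\}$ is tight;
\item[(b)] $\displaystyle\frac{1}{\log n}\sum_{i=1}^n\frac{\E|Z_i-\rho_1|}{i}\to0$.
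\end{itemize}
\end{thm}

By Theorem~\ref{thm:lower}, the logarithmic average in (b) cannot be replaced by the arithmetic one.

\subsection{Strong consistency of the urn composition}

The results of~\cite{GVR} and~\cite[Theorem~2.3]{AGV} require the thresholds to converge almost surely. For an interior target, convergence in the Ces\`aro sense is enough.

\begin{thm}\label{thm:strong}
\begin{itemize}
\item[(a)] If $n^{-1}\sum_{i\leq n}\min\{d_i,1\}\to0$ a.s., then $Z_n\to\rho_1$ a.s.
\item[(b)] Let $g$ be an envelope. Then $Z_n\to\rho_1$ a.s.\ for all thresholds dominated by $g$ if and only if $\sum_ng_n(x)/n<\infty$ for every $x>0$.
\end{itemize}
\end{thm}

\subsection{Equal means and distinct targets}\label{sub:equal}

In this case nothing restores the urn proportion after a disturbance between the two targets, and the test is stricter.

\begin{thm}\label{thm:equal}
Let $m_1=m_2$ and $0<\rho_2<\rho_1<1$. Assume $\E[D_{j,1}\log(1+D_{j,1})]<\infty$ for $j=1,2$.
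\begin{itemize}
\item[(a)] Suppose that, for every $\epsilon>0$,
\begin{equation}\label{eq:series}
\sum_{n\geq1}\frac1n\ind_{\{\max_j|\hr_{j,n}-\rho_j|>\epsilon\}}<\infty\quad\text{a.s.}
\end{equation}
Then $Z_n$ converges a.s.\ to a random variable with values in $[\rho_2,\rho_1]$.
\item[(b)] Let $p_n\in[0,1]$ satisfy $\sum_np_n/n=\infty$. There are thresholds with values in $[\rho_2,\rho_1]$ such that $\Prob((\hr_{1,n},\hr_{2,n})\neq(\rho_1,\rho_2))\leq p_n$ and $Z_n$ does not converge in distribution.
\end{itemize}
\end{thm}

Condition~\eqref{eq:series} holds if the thresholds converge a.s. It also holds if $\sum_nn^{-1}\Prob(\max_j|\hr_{j,n}-\rho_j|>\epsilon)<\infty$ for all $\epsilon>0$, and (b) shows that this rate is sharp. The thresholds in (b) satisfy~\eqref{eq:old}, and they converge in probability if $p_n\to0$. So the hypotheses of~\cite[Theorem~2.1]{AGV} do not give convergence when the means are equal.

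\section{Preliminary results}\label{sec:prelim}

For integers $1\leq k\leq n$ and $x>0$, put
\[
h(k,n)=\sum_{k\leq i<n}\frac1i,\qquad \Gamma_x(k,n)=\sum_{k\leq i<n}\frac1i\ind_{\{d_i>x\}}.
\]
Recall that $\log(n/k)\leq h(k,n)\leq\log(n/k)+1/k$. Throughout this section we assume that
\begin{equation}\label{ass:H}
\sum_{n\geq1}\frac1n\ind_{\{d_n\leq x\}}=\infty\quad\text{a.s., for some } x<\infty.
\end{equation}
This holds if $d_n\pto0$. Indeed, then $\Gamma_1(1,n)/\log n\to0$ in $L_1$, and hence a.s.\ along a subsequence.

We will also use the strong law for martingales with bounded increments, which gives
\begin{equation}\label{eq:N}
N_{1,n}-\sum_{i<n}Z_i=o(n)\quad\text{a.s.}
\end{equation}

\subsection{Compensators of the urn composition}

Define
\[
S_{1,n}=Y_{1,0}+m_1\sum_{i<n}Z_iW_{1,i},\qquad S_{2,n}=Y_{2,0}+m_2\sum_{i<n}(1-Z_i)W_{2,i},
\]
and $S_n=S_{1,n}+S_{2,n}$. Then $0\leq S_{n+1}-S_n\leq m_1$, so $S_n\leq Y_0+m_1n$. Working with the compensators avoids any moment assumption beyond the first.

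\begin{lem}\label{lem:comp}
Almost surely, for $j=1,2$, we have $S_{j,n}\to\infty$ and $Y_{j,n}/S_{j,n}\to1$. Moreover,
\begin{equation}\label{eq:logS}
\log\frac{S_{j,n+1}}{S_{j,n}}=\frac{a_{j,n}W_{j,n}}{S_n},\qquad\text{where } a_{j,n}\to m_j.
\end{equation}
\end{lem}

\begin{proof}
Let $\nu_{1,n}=\sum_{i\leq n}X_iW_{1,i-1}$ and $\nu_{2,n}=\sum_{i\leq n}(1-X_i)W_{2,i-1}$. The compensator of $\nu_{j,n}$ is $(S_{j,n}-Y_{j,0})/m_j$. By L\'evy's extension of the Borel--Cantelli lemmas (see~\cite[\S12.15]{W}), $\nu_{j,n}$ is bounded on $\{S_{j,\infty}<\infty\}$, and $m_j\nu_{j,n}/S_{j,n}\to1$ on $\{S_{j,\infty}=\infty\}$.

Whether time $i$ is counted by $\nu_j$ is decided by $\F_{i-1}$ and $U_i$, of which $D_{j,i}$ is independent. By optional skipping (see~\cite{MP} for its use in adaptive designs), the reinforcements actually added to color $j$ form an initial segment of an i.i.d.\ sequence with mean $m_j$. Hence $Y_{j,n}$ is eventually constant on $\{S_{j,\infty}<\infty\}$. On $\{S_{j,\infty}=\infty\}$, the strong law gives $Y_{j,n}/S_{j,n}\to1$.

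In particular $Y_n=O(n)$, so $\min\{Z_n,1-Z_n\}\geq\alpha/n$ for all $n\geq1$ and some random $\alpha>0$. Since $W_{1,n}+W_{2,n}\geq1$, at least one compensator diverges.

Suppose that $S_{1,\infty}<\infty$. Then $Z_n\to0$, so $W_{1,n}=1$ for all large $n$ with $d_n\leq x$. Now~\eqref{ass:H} gives $S_{1,\infty}=\infty$, a contradiction. Suppose instead that $S_{2,\infty}<\infty$. Then $Z_n\to1$, so $Z_n>\hr_{1,n}\geq\hr_{2,n}$ for all large $n$ with $d_n\leq x$, and~\eqref{ass:H} again gives a contradiction.

Finally,
\[
\frac{S_{j,n+1}-S_{j,n}}{S_{j,n}}=\frac{m_jW_{j,n}}{S_n}\cdot\frac{Y_{j,n}}{S_{j,n}}\cdot\frac{S_n}{Y_n}.
\]
The left side tends to $0$ and the last two factors tend to $1$. This proves~\eqref{eq:logS}.
\end{proof}

Put
\[
A_n=\frac{S_{1,n}}{\rho_1},\qquad B_n=\frac{S_{2,n}}{1-\rho_1},\qquad \ell_n=\log\frac{A_n}{B_n}.
\]
By Lemma~\ref{lem:comp},
\begin{equation}\label{eq:eta}
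\eta_n:=|\lambda(Z_n)-\theta-\ell_n|\to0\quad\text{a.s.}
\end{equation}

Call step $n$ \emph{downward} if $W_{1,n}=0$, in which case $W_{2,n}=1$. Call it \emph{upward} if $W_{1,n}=1$ and, when $m_1=m_2$, also $W_{2,n}=0$. By~\eqref{def:d},
\begin{equation}\label{eq:sign}
\begin{aligned}
\lambda(Z_n)-\theta&>d_n&&\Longrightarrow\quad\text{step $n$ is downward},\\
\lambda(Z_n)-\theta&<-d_n&&\Longrightarrow\quad\text{step $n$ is upward}.
\end{aligned}
\end{equation}
Let $c=\min\{m_2,m_1-m_2\}/(2m_1)$ if $m_1>m_2$, and let $c=1/4$ if $m_1=m_2$. In both cases $0<c\leq1/4$.

\begin{lem}\label{lem:steps}
Almost surely, for all large $n$, we have $|\ell_{n+1}-\ell_n|\leq2m_1/S_n$. In addition, $\ell_{n+1}-\ell_n\geq c/n$ if step $n$ is upward, and $\ell_{n+1}-\ell_n\leq-c/n$ if it is downward.
\end{lem}

\begin{proof}
By~\eqref{eq:logS}, $\ell_{n+1}-\ell_n=(a_{1,n}W_{1,n}-a_{2,n}W_{2,n})/S_n$. All three claims follow from $a_{j,n}\to m_j$ and $S_n\leq Y_0+m_1n$.
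\end{proof}

\subsection{A pathwise drift inequality}

The distance $|\ell_n|$ alone is not a suitable Lyapunov function. When the urn holds far fewer than $n$ balls, a short run of wrong thresholds can change it greatly. We therefore add a penalty for an urn that is too small. Let $\kappa=m_2/4$ and $M_n=\max\{A_n,B_n\}$, and define
\[
H_n=\log\frac{\kappa^2n^2}{A_nB_n}=|\ell_n|+2\log\frac{\kappa n}{M_n},\qquad V_n=\max\{|\ell_n|,H_n\}.
\]
With $\rho_*=\min\{\rho_1,1-\rho_1\}$, we have $\rho_*M_n\leq S_n\leq M_n$. Since $\lambda'\geq1$,
\begin{equation}\label{eq:ZV}
|Z_n-\rho_1|\ \leq\ |\lambda(Z_n)-\theta|\ \leq\ V_n+\eta_n.
\end{equation}
Put $C_0=4m_1/(\rho_*\kappa)$ and $C=C_0+1$.

\begin{thm}\label{thm:drift}
There are a.s.\ finite random times $\tau(x)\geq1$, $x>0$, non-increasing in $x$, with the following properties. For $n\geq\tau(x)$,
\begin{equation}\label{eq:drift}
V_{n+1}>2x\quad\Longrightarrow\quad V_{n+1}\leq V_n-\frac cn+\frac Cn\ind_{\{d_n>x\}}.
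\end{equation}
Consequently, for $\tau(x)\leq k\leq n$,
\begin{equation}\label{eq:key}
V_n\ \leq\ \max\{V_k-c\,h(k,n),\,2x\}+C\,\Gamma_x(k,n).
\end{equation}
\end{thm}

\begin{proof}
We argue pathwise, for $n$ beyond a random time that does not depend on $x$.

Suppose first that $M_{n+1}\leq\kappa(n+1)$. Then $V_{n+1}=H_{n+1}$ and $S_n\leq\kappa(n+1)$. At least one color is reinforced, so~\eqref{eq:logS} gives
\[
H_{n+1}-H_n\ \leq\ \frac2n-\frac{m_2-o(1)}{\kappa(n+1)}\ \leq\ -\frac1n.
\]
Thus $V_{n+1}\leq V_n-c/n$, whatever the thresholds are.

Suppose next that $M_{n+1}>\kappa(n+1)$. Then $V_{n+1}=|\ell_{n+1}|$ and $S_n\geq S_{n+1}-m_1\geq\rho_*\kappa n/2$. Lemma~\ref{lem:steps} gives $|\ell_{n+1}-\ell_n|\leq C_0/n$. Hence $V_{n+1}\leq V_n+(C-c)/n$, which proves~\eqref{eq:drift} when $d_n>x$.

In this second case, now let $d_n\leq x$ and $V_{n+1}>2x$. Take $\tau(x)$ so large that $\eta_n+C_0/n\leq x$ for $n\geq\tau(x)$. Then $\ell_n$ and $\ell_{n+1}$ have the same sign, and $|\ell_n|>d_n+\eta_n$. By~\eqref{eq:sign}, step $n$ is downward if $\ell_n>0$ and upward if $\ell_n<0$. Lemma~\ref{lem:steps} now gives $|\ell_{n+1}|\leq|\ell_n|-c/n\leq V_n-c/n$. This completes the proof of~\eqref{eq:drift}.

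If $V_i>2x$ for all $i\in(k,n]$, then~\eqref{eq:key} follows by summing~\eqref{eq:drift} from $k$. Otherwise, sum from the last $i\in(k,n]$ with $V_i\leq2x$.
\end{proof}

Inequality~\eqref{eq:key} has the form of Lindley's recursion for a single-server queue (see~\cite{L}). Wrong thresholds bring work, which is served at rate $c$ in logarithmic time.

\section{Proof of weak consistency and related results}\label{sec:weak}

We first outline the argument. By~\eqref{eq:key}, an excursion of $V$ to height $x$ is erased within a logarithmic time of order $x$, and it can be sustained only by errors $d_i$ of order at least $x$. For each dyadic $x$, we therefore look back from $n$ over a window of logarithmic length of order $x$. There are about $\log\log n$ such windows, and each contributes to~\eqref{def:I}. For the converse, we choose one of these scales at random and make the thresholds fail on that scale only.

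\subsection{Sufficiency of the integral test}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $x_0>0$, and put $x_j=2^jx_0$ and $\Lambda=1+4/c$. For large $n$, let $J$ be the largest $j$ with $\Lambda x_j\leq\frac12\log n$. Define
\[
t_j=\left\lceil ne^{-\Lambda(x_j-x_0)}\right\rceil,\qquad 0\leq j\leq J.
\]
Then $t_0=n$, $t_J\geq n':=\lceil\sqrt n\,\rceil$ and $x_J>(\log n)/(4\Lambda)$. Uniformly in $j<J$, we have $h(t_{j+1},t_j)=\Lambda x_j+O(n^{-1/2})$. So for large $n$
\[
(\Lambda-1)x_j\ \leq\ h(t_{j+1},t_j)\ \leq\ (\Lambda+1)x_j.
\]

On $\{\tau(1)\leq n'\}$, inequality~\eqref{eq:key} gives $V_{t_J}\leq\max\{V_{\tau(1)},2\}+C\Gamma_1(1,n)$. Since $\E[\Gamma_1(1,n)]=o(\log n)$, it follows that $\Prob(V_{t_J}>3x_J)\to0$.

Consider the event on which $\tau(x_0)\leq n'$, $V_{t_J}\leq3x_J$, and
\begin{equation}\label{eq:good}
C\,\Gamma_{x_j}(t_{j+1},t_j)\leq x_j\qquad\text{for all } 0\leq j<J.
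\end{equation}
On this event, if $V_{t_{j+1}}\leq3x_{j+1}=6x_j$, then~\eqref{eq:key} with $x=x_j$ gives
\[
V_{t_j}\ \leq\ \max\{6x_j-c(\Lambda-1)x_j,\,2x_j\}+x_j\ =\ 3x_j.
\]
By downward induction on $j$, we obtain $V_n\leq3x_0$.

By Markov's inequality, the $j$-th condition in~\eqref{eq:good} fails with probability at most $C(\Lambda+1)g_{n'}(x_j)$. Therefore
\[
\Prob(V_n>3x_0)\ \leq\ C(\Lambda+1)\sum_{j<J}g_{n'}(x_j)+o(1).
\]
The number of terms with $x_j<2$ is fixed, and each of them tends to $0$. For $x_j\geq2$, monotonicity and $\log(3/2)>1/3$ give
\[
g_{n'}(x_j)\ \leq\ 3\int_{x_j/2}^{x_j}\frac{g_{n'}(x)}{1+x}\,dx.
\]
These intervals have disjoint interiors and lie in $[0,\log n']$. Hence
\[
\limsup_n\Prob(V_n>3x_0)\ \leq\ 3C(\Lambda+1)\,\I(g).
\]
Take $x_0=\epsilon/4$ and apply~\eqref{eq:ZV}. The statement about $N_{1,n}$ follows from~\eqref{eq:N}.
\end{proof}

\subsection{Necessity of the integral test}

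\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We divide the proof into four steps.

\medskip\noindent\emph{Step 1: the thresholds.}
Let $\delta=c/256$ and $\gamma=\sqrt\delta/4$. For $R,r>0$, put
\[
\beta_R(r)=\min\Big\{1,\sqrt{r/(\delta R)}\Big\}\ind_{\{r\leq R\}}.
\]
Summing a geometric series gives
\begin{equation}\label{eq:overlap}
\sum_{j\geq1}\beta_{2^j}(r)\ \leq\ \delta^{-1/2}\sum_{j:\,2^j\geq r}\sqrt{r/2^j}\ \leq\ 1/\gamma.
\end{equation}

Let $\mathcal J(k,n)=\{j\geq k:2^j\leq\frac12\log n\}$. By monotonicity of $g_n$, and because $C\geq1$,
\[
\sum_{j\in\mathcal J(k,n)}g_n(2C\,2^j)\ \geq\ \int_0^{\log n}\frac{g_n(x)}{1+x}\,dx-\int_0^{2C2^k}\frac{g_n(x)}{1+x}\,dx.
\]
For fixed $k$, the last integral tends to $0$ as $n\to\infty$. Starting from $n_0=2$, we can therefore choose integers $n_k$ such that
\[
\log n_k\geq(2k+2)\log n_{k-1},\qquad
\sum_{j\in\mathcal J(k,n_k)}g_{n_k}(2C\,2^j)\geq\min\{k,\I(g)/2\}.
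\]

For $j\in\mathcal J(k,n_k)$, put $w_{k,j}=\gamma\,g_{n_k}(2C\,2^j)$. Let $R_k$ equal $2^j$ with probability $w_{k,j}/\max\{1,\sum_lw_{k,l}\}$, and let it equal $0$ with the remaining probability. Let the variables $\zeta_i$ be uniform on $(0,1)$. Take all $R_k$ and $\zeta_i$ independent of one another and of the sequence $\{(U_i,D_{1,i},D_{2,i})\}$.

Call a time $i\in[\sqrt{n_k},n_k)$ \emph{marked} if
\[
R_k>0\quad\text{and}\quad\zeta_i\leq\beta_{R_k}(\log(n_k/i)).
\]
These time intervals are disjoint for different $k$. Set $d_i=2CR_k$ at the marked times and $d_i=0$ at all other times, and define the thresholds by~\eqref{def:external}. Then $d_i\leq2C\log i$ for $i\geq1$. For $i\in[\sqrt{n_k},n_k)$, inequality~\eqref{eq:overlap} gives
\[
\Prob(d_i>x)\ \leq\ \sum_{j:\,2C2^j>x}\gamma\,g_{n_k}(2C\,2^j)\,\beta_{2^j}(\log(n_k/i))\ \leq\ g_{n_k}(x)\ \leq\ g_i(x).
\]
So the thresholds are dominated by $g$, and the results of Section~\ref{sec:prelim} apply. The events $E_k=\{R_k>0\}$ satisfy $\liminf_k\Prob(E_k)\geq\min\{1,\gamma\I(g)/2\}$.

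From now on we work on $E_k$ and write
\[
n=n_k,\qquad R=R_k\geq2^k,\qquad s=\lceil ne^{-R}\rceil,\qquad t=\lceil ne^{-\delta R}\rceil.
\]
Every time in $[s,t)$ is marked, and no time in $[n_{k-1},s)$ is marked. Given $R$, a time $i\in[t,n)$ is marked with probability $\beta_i:=\sqrt{\log(n/i)/(\delta R)}$.

\medskip\noindent\emph{Step 2: the marked times are well spread.}
Let $t\leq i<n$. Given $R$, the times in $[i/2,i)$ are marked independently, each with probability at least $\beta_i$. The expected number of marks among them is thus at least $i\beta_i/3$. By Chernoff's bound, there are fewer than $i\beta_i/4$ marks with probability at most $\exp(-i\beta_i/96)$.

Here $i\geq n^{3/4}$ and $\beta_i\geq(n\log n)^{-1/2}$, so these bounds are summable over $i$ and $k$. Hence a.s., for all large $k$ such that $E_k$ occurs,
\begin{equation}\label{eq:count}
\#\{l\in[i/2,i):l\text{ is marked}\}\ \geq\ i\beta_i/4\qquad\text{for all } t\leq i<n.
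\end{equation}
The rest of the argument is pathwise, for such large $k$.

\medskip\noindent\emph{Step 3: the urn is driven upward during $[s,t)$.}
By~\eqref{eq:key} with $x=1$, we have $V_i=O(\log i)$. Also $h(n_{k-1},s)\geq k\log n_{k-1}$ and $\Gamma_1(n_{k-1},s)=0$. So~\eqref{eq:key} gives $V_s\leq2$. Applying it once more, for $s\leq i\leq n$,
\[
\lambda(Z_i)-\theta\ \leq\ V_i+\eta_i\ \leq\ 2+C(R+1)+\eta_i\ <\ 2CR.
\]
Thus $Z_i<\hr_{1,i}$ at every marked time in $[s,n)$. By~\eqref{def:external}, all these steps are upward. Lemma~\ref{lem:steps} then gives, for $t/2\leq i\leq t$,
\begin{equation}\label{eq:high}
\ell_i\ \geq\ -2+c\log(i/s)\ \geq\ -2+c\big((1-\delta)R-\log4\big)\ \geq\ cR/2.
\end{equation}

\medskip\noindent\emph{Step 4: the urn does not recover during $[t,n]$.}
The sparse marks in $[t,n)$ keep the urn large, and this slows its return. We claim that
\begin{equation}\label{eq:stay}
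\ell_i\geq cR/4\qquad\text{for all } t/2\leq i\leq n.
\end{equation}
By~\eqref{eq:high}, this holds up to time $t$. Suppose that it holds up to some time $q\in[t,n)$. By~\eqref{eq:eta}, $Z_l\geq1/2$ for all $l\in[t/2,q]$. Since $W_{1,l}=1$ at marked times, \eqref{eq:count} gives
\[
S_i\ \geq\ S_{1,i}\ \geq\ m_1i\beta_i/8\qquad\text{for } t\leq i\leq q.
\]
By Lemma~\ref{lem:steps}, $\ell_{i+1}-\ell_i\geq-16/(i\beta_i)$ for these $i$. Moreover,
\[
\sum_{t\leq i<n}\frac{1}{i\beta_i}\ \leq\ 2\sqrt{\delta R}\int_t^n\frac{du}{u\sqrt{\log(n/u)}}\ =\ 4\sqrt{\delta R\log(n/t)}\ \leq\ 4\delta R.
\]
Therefore $\ell_{q+1}\geq cR/2-64\delta R=cR/4$, which proves~\eqref{eq:stay}.

Since $R\geq2^k$, along the indices $k$ for which $E_k$ occurs we have $\min_{t\leq i\leq n}Z_i\to1$ and $t/n\to0$. Together with~\eqref{eq:N}, this proves the theorem. The value $K=\max\{3C(\Lambda+1),2/\gamma\}$ serves for both Theorem~\ref{thm:upper} and Theorem~\ref{thm:lower}.
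\end{proof}

\subsection{Explicit conditions}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Use the smallest envelope $G$. By dominated convergence, the part of the integral in~\eqref{def:I} over any fixed interval $[0,x_1]$ tends to $0$.

Under (a), $G_n(x_1)=o(1/\log\log n)$ for a large enough $x_1$. The rest of the integral is at most $G_n(x_1)\log(1+\log n)$, which tends to $0$.

For (b), we use
\[
|\lambda(z)|\ \leq\ \log\frac{1}{z(1-z)}\ \leq\ |\lambda(z)|+\log4.
\]
Markov's inequality gives $\sup_nG_n(x)=O((\log x)^{-p})$ as $x\to\infty$. This is integrable at infinity against $dx/(1+x)$, so dominated convergence applies to the whole integral. In both cases $\I(G)=0$, and Theorem~\ref{thm:upper} applies.

For sharpness, apply Theorem~\ref{thm:lower} to $g_n(x)=1/\log\log(n+16)$, for which $\I(g)=1$. The resulting thresholds satisfy $\Prob(\hr_{1,n}\neq\rho_1)=O(1/\log\log n)$. Since also $d_n\leq K\log n$, the expectations in (b) are bounded for $p=1$.
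\end{proof}

\subsection{Consistency without a tail condition}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For part (a), tightness is clearly necessary. Suppose that $\{\lambda(Z_n)\}$ is tight. Then so is $\{\ell_n\}$. Put $Z_i^*=\min\{Z_i,1-Z_i\}$, so that $S_n\geq m_2\sum_{i<n}Z_i^*$. Markov's inequality, applied to the number of $i<n$ with $Z_i^*<\alpha$, gives
\[
\Prob(S_n<m_2\alpha n/2)\ \leq\ 2\sup_i\Prob(Z_i^*<\alpha)\qquad\text{for every }\alpha>0.
\]
Thus $\{n/S_n\}$ is tight. Since $V_n\leq|\ell_n|+2\log^+(\kappa n/S_n)$, the sequence $\{V_n\}$ is tight too.

Fix $x,T>0$ and let $k=\lceil ne^{-T}\rceil$. Then $h(k,n)\to T$ and $\E[\Gamma_x(k,n)]\to0$. By~\eqref{eq:key},
\[
\limsup_n\Prob(V_n>3x)\ \leq\ \sup_i\Prob(V_i>cT).
\]
Letting $T\to\infty$ gives $V_n\pto0$, and~\eqref{eq:ZV} completes the proof of (a).

For part (b), fix $x>0$ and put $V_i'=\max\{V_i,2x\}$. By~\eqref{eq:drift}, for $i\geq\tau(x)$,
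\[
V'_{i+1}-V'_i\ \leq\ -\frac ci\ind_{\{V_{i+1}>2x\}}+\frac Ci\ind_{\{d_i>x\}}.
\]
Summing, we obtain
\[
c\sum_{\tau(x)\leq i<n}\frac1i\ind_{\{V_{i+1}>2x\}}\ \leq\ V'_{\tau(x)}+C\,\Gamma_x(1,n).
\]
The right side, divided by $\log n$, tends to $0$ in probability. By~\eqref{eq:ZV}, we have $|Z_i-\rho_1|\leq2x+\eta_i+\ind_{\{V_i>2x\}}$. Since $x$ is arbitrary,
\[
\frac1{\log n}\sum_{i\leq n}\frac{|Z_i-\rho_1|}{i}\ \pto\ 0.
\]
These averages are uniformly bounded for $n\geq2$, so their expectations also tend to $0$.
\end{proof}

\section{Proof of strong consistency}\label{sec:strong}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
For part (a), the hypothesis says that, a.s., the set $\{i:d_i>x\}$ has density zero for every $x>0$. Hence~\eqref{ass:H} holds, and $\Gamma_x(2^k,2^{k+1})\to0$ a.s. By~\eqref{eq:key}, for large $k$,
\[
V_{2^{k+1}}\ \leq\ \max\{V_{2^k}-\tfrac c2\log2,\ 3x\}.
\]
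So $V_{2^k}\leq3x$ for all large $k$. Applying~\eqref{eq:key} within each dyadic block gives $V_n\leq4x$ for all large $n$. Thus $V_n\to0$ a.s., and~\eqref{eq:ZV} gives the result.

For part (b), suppose first that all the series converge. Then $\Gamma_x(1,\infty)<\infty$ a.s.\ for every $x>0$. Kronecker's lemma shows that the hypothesis of (a) holds.

Conversely, suppose that $\sum_ng_n(x)/n=\infty$ for some $x>0$. By monotonicity, $\sum_kg_{2^{k+1}}(x)=\infty$. Select each block $[2^k,2^{k+1})$ independently with probability $g_{2^{k+1}}(x)$. Put $d_n=x$ on the selected blocks and $d_n=0$ elsewhere. The thresholds~\eqref{def:external} are then dominated by $g$, and a.s.\ infinitely many blocks are selected.

On $\{Z_n\to\rho_1\}$ we have $\ell_n\to0$, and all steps in a late selected block are upward. By Lemma~\ref{lem:steps}, $\ell_n$ increases by at least $c\log2$ across each such block. This is incompatible with $\ell_n\to0$, so $\Prob(Z_n\to\rho_1)=0$.
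\end{proof}

\section{Proofs for equal means and distinct targets}\label{sec:equal}

Write $m=m_1=m_2$. The next lemma adapts to the ARRU a logarithmic representation that Zhang \textit{et al.} (see~\cite{ZHCC}) used for the RRU. We then combine it with a crossing argument in the spirit of~\cite{AGP,AGV,BCPR}.

\begin{lem}\label{lem:Xi}
Assume the moment condition of Theorem~\ref{thm:equal}, and suppose that $\Gamma_x(1,\infty)<\infty$ a.s.\ for some $x$. Then, a.s., $\lambda(Z_n)$ is bounded, $Y_n/n$ is bounded away from $0$ and $\infty$, and
\[
\Xi_n:=\lambda(Z_n)-m\sum_{i<n}\frac{W_{1,i}-W_{2,i}}{Y_i}
\]
converges to a finite limit.
\end{lem}

\begin{proof}
Condition~\eqref{ass:H} holds, and $V_n$ is bounded by~\eqref{eq:key}. So $\ell_n$ is bounded and $M_n/n$ is bounded away from $0$. By Lemma~\ref{lem:comp}, $\lambda(Z_n)$ is bounded, $Y_n=O(n)$, and $Y_{j,n}\geq\alpha n$ for $j=1,2$ and some random $\alpha>0$.

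Let $\xi_{j,n+1}=\log(Y_{j,n+1}/Y_{j,n})$ and $\psi_j(y)=\E[\min\{D_{j,1}/y,D_{j,1}^2/y^2\}]$. For $u\geq0$, both $u-\log(1+u)$ and $\log^2(1+u)$ lie in $[0,\min\{u,u^2\}]$. Therefore
\[
\Big|\E[\xi_{j,n+1}|\F_n]-\frac{mW_{j,n}}{Y_n}\Big|\leq\psi_j(Y_{j,n}),\qquad
\E[\xi_{j,n+1}^2|\F_n]\leq\psi_j(Y_{j,n}).
\]
The function $\psi_j$ is non-increasing, and
\[
\sum_{n\geq1}\min\{u/n,u^2/n^2\}\ \leq\ u(3+\log^+u).
\]
The moment condition thus gives $\sum_{n\geq1}\psi_j(Y_{j,n})\leq\sum_{n\geq1}\psi_j(\alpha n)<\infty$ a.s.

A square-integrable martingale converges a.s.\ on the set where its conditional variances are summable (see~\cite[\S12.13]{W}). Hence $\log Y_{j,n}-m\sum_{i<n}W_{j,i}/Y_i$ converges for $j=1,2$. The difference of these two sequences is $\Xi_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
For part (a), condition~\eqref{eq:series} shows that Lemma~\ref{lem:Xi} applies with $x=\theta-\lambda(\rho_2)+1$. Let $\mathcal B_\epsilon=\{i:\max_j|\hr_{j,i}-\rho_j|>\epsilon\}$. Almost surely, $\sum_{i\in\mathcal B_\epsilon}1/Y_i<\infty$ for all $\epsilon>0$.

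Take $z\in(\rho_2,1)$ and $\epsilon=z-\rho_2$. If $Z_i>z$ and $i\notin\mathcal B_\epsilon$, then $W_{2,i}=1$, so $W_{1,i}-W_{2,i}\leq0$. Suppose that $Z_k\leq z$ and $Z_i>z$ for $k<i\leq n$. Then
\[
\lambda(Z_n)-\lambda(z)\ \leq\ \Xi_n-\Xi_k+\frac{m}{Y_k}+\sum_{i>k,\ i\in\mathcal B_\epsilon}\frac{m}{Y_i}.
\]
The right side tends to $0$ as $k\to\infty$, uniformly in $n\geq k$. So $z$ cannot lie strictly between $\liminf_nZ_n$ and $\limsup_nZ_n$. The symmetric argument gives the same conclusion for $z\in(0,\rho_1)$. These two ranges cover $(0,1)$, so $Z_n$ converges.

If the limit exceeded $\rho_1+\epsilon$, then $W_{1,i}-W_{2,i}=-1$ for all large $i\notin\mathcal B_\epsilon$. Since $\sum_i1/Y_i=\infty$, this would force $\lambda(Z_n)\to-\infty$, which is impossible. In the same way, the limit is at least $\rho_2$.

For part (b), split the positive integers into consecutive blocks $[b_k,b_{k+1})$ with $\sum_{b_k\leq i<b_{k+1}}p_i/i\geq k$. Let $\zeta_i$ be independent Bernoulli variables with parameters $p_i$, independent of the sequence $\{(U_i,D_{1,i},D_{2,i})\}$. For $i$ in the $k$-th block, set
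\[
(\hr_{1,i},\hr_{2,i})=\begin{cases}
(\rho_1,\rho_2)&\text{if }\zeta_i=0,\\
(\rho_1,\rho_1)&\text{if }\zeta_i=1\text{ and $k$ is even},\\
(\rho_2,\rho_2)&\text{if }\zeta_i=1\text{ and $k$ is odd}.
\end{cases}
\]
The errors $d_i$ are bounded, so Lemma~\ref{lem:Xi} applies. The series $\sum_i(\zeta_i-p_i)/i$ converges a.s., and hence $\sum_{b_k\leq i<b_{k+1}}\zeta_i/Y_i\to\infty$ a.s.

In an even block, $Z_i<\rho_1$ implies $W_{1,i}-W_{2,i}\geq\zeta_i\geq0$. Since $\lambda(Z_n)$ is bounded and $\Xi_n$ converges, every late even block contains a time $i$ with $Z_i\geq\rho_1$. Starting from the last such time gives $\lambda(Z_{b_{k+1}})\geq\theta-o(1)$. Hence $\liminf Z_{b_{k+1}}\geq\rho_1$ a.s.\ along even $k$. Symmetrically, $\limsup Z_{b_{k+1}}\leq\rho_2$ a.s.\ along odd $k$. Therefore $Z_n$ does not converge in distribution.
\end{proof}

\end{document}
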